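\documentclass[leqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Coercive Hamilton-Jacobi equations in Lipschitz domains:\\
comparison and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coercive Hamilton-Jacobi equations with a nonlinear boundary condition are known to satisfy a comparison principle in $C^1$ domains, without any convexity assumption. We show that this extends to all Lipschitz domains of $\R^d$ if and only if $d\le 2$. In every dimension, it does extend when the Hamiltonian is quasi-convex, or when the boundary function is quasi-convex or quasi-concave. Time and gradient may be strongly coupled. For $d\ge 3$, we construct a problem in a square pyramid, with smooth nonlinearities depending only on the gradient and a uniformly oblique boundary condition, which has two Lipschitz solutions with the same initial datum. Each of them is a limit of solutions in smooth convex domains, so no notion of solution that is stable under approximation of the domain can restore uniqueness.
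\end{abstract}

\section{Introduction: a comparison principle and a counterexample}

Let $T>0$ and let $\Omega\subset\R^d$ be a Lipschitz domain: near each boundary point, in suitable orthonormal coordinates $x=(x',x_d)$, it coincides with $\{x_d>g(x')\}$ for some Lipschitz function $g$. Writing $X=(t,x)$, we study the equation
\begin{equation}\label{eq:hj}
u_t+H(X,Du)=0\quad\text{in}\quad(0,T)\times\Omega
\end{equation}
with an initial datum $u_0$ and the boundary condition $u_t+F(X,Du)=0$. The latter has its usual viscosity meaning: on $(0,T)\times\partial\Omega$,
\begin{equation}\label{eq:bc}
\begin{cases}
u_t+\min\{F,H\}(X,Du)\le 0&\text{for subsolutions},\\
u_t+\max\{F,H\}(X,Du)\ge 0&\text{for supersolutions}.
\end{cases}
\end{equation}

Forcadel, Imbert and Monneau \cite{FIM2,FIM3} proved a comparison principle for this problem in half-spaces and in bounded $C^1$ domains, with no convexity of $H$ or $F$. Their proof reduces the problem to the normal variable. At a corner or at a rough boundary point there is no such variable. This leaves out, for instance, the problem
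\begin{equation}\label{eq:ex}
\begin{cases}
u_t+a(X)|Du|=0&\text{in }(0,T)\times\Omega,\\
u_t+\min_i\max_j\{\gamma_{ij}(X)\cdot Du-c_{ij}(X)\}=0&\text{on }(0,T)\times\partial\Omega
\end{cases}
\end{equation}
in a bounded polyhedron. Here the finitely many coefficients are continuous, and Lipschitz in $t$, with $a\ge1$ and $\gamma_{ij}\cdot n\ge1$, where $n$ is the outward unit normal.

Our assumptions are modelled on those of \cite{FIM2}. For some nondecreasing modulus $\omega$,
\begin{equation}\label{as:H}
\begin{cases}
H\text{ is continuous on }[0,T]\times\Ob\times\R^d,\\
H(X,p)\to+\infty\text{ as }|p|\to\infty,\text{ uniformly for bounded }X,\\
H(s,x,p)-H(t,x,p)\le\omega\big(|t-s|(1+\max(0,H)(t,x,p))\big),
\end{cases}
\end{equation}
\begin{equation}\label{as:F}
\begin{cases}
F\text{ is continuous on }[0,T]\times\partial\Omega\times\R^d,\\
\lambda\mapsto F(X,p+\lambda n(x))\text{ is nondecreasing wherever $n(x)$ exists},\\
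F(X,p+\lambda n(x))\to+\infty\text{ as }\lambda\to+\infty,\text{ uniformly for bounded }(X,p),\\
F(s,x,p)-F(t,x,p)\le\omega\big(|t-s|(1+\max(0,F,H)(t,x,p))\big).
\end{cases}
\end{equation}
If $\Omega$ is unbounded, it is part of these assumptions that $H$ and $F$ are Lipschitz continuous in $p$, uniformly in $X$.

For $x\in\partial\Omega$, let $N(x)$ be the Clarke normal cone, that is, the convex cone generated by the limits of $n(x_k)$ as $x_k\to x$. Its dimension is $1$ on a $C^1$ boundary, $2$ along an edge, and at most $d$ in general.

\begin{theo}[A comparison principle in Lipschitz domains]\label{th:comp}
Assume \eqref{as:H} and \eqref{as:F}. Assume that at each $X=(t,x)\in(0,T)\times\partial\Omega$, one of the following holds:
\begin{itemize}
\item[\rm(a)] $\dim N(x)\le2$ (this is automatic if $d\le2$);
\item[\rm(b)] $H(X,\cdot)$ is quasi-convex;
\item[\rm(c)] $F(X,\cdot)$ is quasi-convex or quasi-concave.
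\end{itemize}
Let $u$ be an upper semi-continuous subsolution and $v$ a lower semi-continuous supersolution of \eqref{eq:hj}-\eqref{eq:bc}, both locally bounded on $[0,T)\times\Ob$, with $\sup_{t,s,x}\{u(t,x)-v(s,x)\}<\infty$. If $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$ in $[0,T)\times\Ob$.
\end{theo}

\begin{cor}[Well-posedness]\label{cor:wp}
Assume in addition that $H$ and $F$ are bounded for bounded $p$. For every uniformly continuous $u_0:\R^d\to\R$, problem \eqref{eq:hj}-\eqref{eq:bc} has a unique continuous solution $u$ such that $u(0,\cdot)=u_0$ and $u-u_0$ is bounded.
\end{cor}

In particular, \eqref{eq:ex} is well posed in every bounded Lipschitz domain. The next theorem shows that the bound in (a) is sharp.

\begin{theo}[Non-uniqueness from dimension three on]\label{th:non}
Let $d\ge3$ and
\begin{equation}\label{eq:pyr}
\Omega=\big\{3x_3>\max(|2x_1+x_2|,|2x_2-x_1|)\big\},\qquad u_0(x)=(|x_1|-x_3)_+-(|x_2|-x_3)_+.
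\end{equation}
There exist $H,F\in C^\infty(\R^d)$, depending only on $p$ and satisfying \eqref{as:H} and \eqref{as:F}, with $H(p)=|p|$ for large $|p|$ and $\inf DF\cdot n>0$, such that the following holds.
\begin{itemize}
\item[\rm(i)] Problem \eqref{eq:hj}-\eqref{eq:bc} has two Lipschitz solutions $U^+$ and $U^-$ with initial datum $u_0$, and
\[U^+(t,0)\ge t/20,\qquad U^-(t,0)\le -t/20.\]
\item[\rm(ii)] There are smooth convex domains $\Omega_k^\pm\subset\Omega$ converging to $\Omega$ in Hausdorff distance, to which Corollary~\ref{cor:wp} applies, and whose solutions with datum $u_0$ converge locally uniformly to $U^\pm$.
\end{itemize}
\end{theo}

By (ii), non-uniqueness is not an artefact of the definition \eqref{eq:bc}: the solution depends on how the vertex is rounded, however small the rounding is. In dimension four, comparison can fail even when $F$ is arbitrarily close to a linear function.

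\begin{theo}[Failure near a linear boundary condition]\label{th:small}
Let $\Omega=\{x_4>|x'|\}\subset\R^4$, $k\ge1$ and $\delta>0$. There exist $H,f\in C^\infty(\R^4)$ with $\|f\|_{C^k(\R^4)}\le\delta$ such that $H$ and $F(p)=-p_4+f(p)$ satisfy \eqref{as:H} and \eqref{as:F}, and the conclusion of Theorem~\ref{th:comp} fails for some Lipschitz $u$ and $v$.
\end{theo}

\begin{rem}
After rescaling one coordinate, the cones in Theorems~\ref{th:non} and~\ref{th:small} are as flat as we like. So the $C^1$ assumption of \cite{FIM3} cannot be replaced by a universal bound on the Lipschitz constant of the boundary.
\end{rem}

\begin{rem}
Theorem~\ref{th:comp} needs neither uniform obliqueness nor a modulus of continuity in $x$. It does need $F$ to be continuous, so it does not cover conditions that jump from one face to another, such as the Neumann condition in a polygon.
\end{rem}

\paragraph{Comparison with known results.}
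Viscosity solutions of Neumann problems go back to Lions \cite{L}. Uniformly oblique nonlinear conditions in domains of class at least $C^1$ are treated in \cite{BL,I91,B,BIM}. For general monotone $F$, the theory was developed on half-lines and junctions by Imbert and Monneau \cite{IM} in the quasi-convex case, and by Guerand \cite{G} without convexity. Lions and Souganidis \cite{LS} introduced a blow-up argument for Kirchhoff conditions, which was extended in \cite{BC} and then became the twin blow-up method of \cite{FIM2,FIM3}. In a half-space, \cite{FIM3} only needs coercivity in the normal direction, and we do not recover that refinement.

In nonsmooth domains, Dupuis and Ishii \cite{DI1,DI2} proved comparison for linear oblique conditions. Some convex boundary operators are handled in an orthant by Biswas, Ishii, Saha and Wang \cite{BISW}, and in a quadrant by Ishii and Kumagai \cite{IK}. These works allow second order equations and, except for \cite{DI1}, a different operator on each face. We know of no earlier comparison result for general nonlinear $F$ in Lipschitz domains, and of no earlier counterexample with a single smooth, uniformly oblique $F$.

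Our proofs borrow several ideas. The one-sided Lipschitz inequality for the blow-up, and the way the time moduli are used, come from \cite{FIM2}. Proposition~\ref{pro:bd} plays the role of the one-dimensional boundary viscosity inequalities of that paper. Test functions built from a convex body are in the spirit of \cite{DI1,DI2}, and shifting points into the domain is Soner's idea \cite{S}. The main new step is to blow up the function $z\mapsto\max_{x-y=z}\{u(x)-v(y)\}$ in place of $u$ and $v$. The limit is defined on all of $\R^d$, and the domain only enters through a normal cone.

\paragraph{Organization of the paper.}
Section~\ref{s:bd} contains the stationary analysis at a boundary point. Section~\ref{s:bar} provides barriers and the Lipschitz continuity of subsolutions up to the boundary. Theorem~\ref{th:comp} and Corollary~\ref{cor:wp} are proved in Section~\ref{s:proof}, and Theorems~\ref{th:non} and~\ref{th:small} in Section~\ref{s:non}.

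\section{Boundary lemmas}\label{s:bd}

We write $\sigma_E(z)=\sup_{p\in E}p\cdot z$. ``Homogeneous'' means positively homogeneous of degree one.

\begin{defi}[Limiting semi-differentials]
The super- and subdifferentials $D^\pm u(x)$ are always taken relative to the set on which $u$ is defined, at points where $u$ is finite. For $E=\Omega$ or $E=\Ob$, we let $\bar D^\pm_Eu(x)$ be the set of limits of $p_k\in D^\pm u(x_k)$ with $x_k\in E$ and $(x_k,u(x_k))\to(x,u(x))$.
\end{defi}

In this section $0\in\partial\Omega$, and $\Omega=\{x_d>g(x')\}$ near $0$. The cone $N=N(0)$ is generated by the vectors $(\xi,-1)$, with $\xi$ in the Clarke gradient $\partial g(0)$ \cite{C}. It is closed and contains no line. The open cone
\[K=\{z:\ z\cdot n<0\text{ for all }n\in N\setminus\{0\}\}\]
contains $e_d$, and its polar cone is $N$. If $Q\subset K$ is compact, there is $c>0$ such that $Dg(x')\cdot z'\le z_d-c$ for all $z\in Q$ and a.e.\ $x'$ near $0$. Hence, for some $r>0$,
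\begin{equation}\label{eq:cone}
x+\lambda z\in\Omega\quad\text{for all}\quad x\in\Ob\cap\bar B_r,\ z\in Q,\ 0<\lambda\le r.
\end{equation}

Let $w:\R^d\to[-\infty,\infty)$ be upper semi-continuous, finite at $z_0$, and such that $w\le w(z_0)+L|\cdot-z_0|$. Its \emph{blow-up} at $z_0$ is
\[w_{z_0}(z)=\limsup_{\lambda\to0^+,\ \zeta\to z}\frac{w(z_0+\lambda\zeta)-w(z_0)}{\lambda}.\]
It is upper semi-continuous and homogeneous, with $w_{z_0}(0)=0$ and $w_{z_0}\le L|\cdot|$. By the stability of strict maxima under half-relaxed limits \cite[Section~6]{CIL},
\begin{equation}\label{eq:stab}
\begin{array}{c}
\text{every }p\in D^+w_{z_0}(z)\text{ is a limit of }p_k\in D^+w(z_0+\lambda_kz_k),\\
\text{where }\lambda_k\to0^+,\ z_k\to z\text{ and }w(z_0+\lambda_kz_k)\to w(z_0).
\end{array}
\end{equation}

\begin{lem}[Homogeneous functions with two phases]\label{lem:phase}
Let $\cA,\cB\subset\R^d$ be disjoint compact sets. Let $W:\R^d\to\R$ be Lipschitz continuous and homogeneous, with
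\begin{equation}\label{eq:phase}
D^+W\subset\cA\cup\cB\ \text{ in }\R^d,\qquad D^+W\subset\cB\ \text{ in }K,\qquad D^+W\subset\cA\ \text{ in }-K.
\end{equation}
\begin{itemize}
\item[\rm(i)] The set $\cB$ meets $\conv\cA-N$, and $\conv\cB$ meets $\cA-N$.
\item[\rm(ii)] If $\dim N\le2$, then $\cB$ meets $\cA-N$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Both sets are nonempty by Rademacher's theorem. Since $W(z)=DW(z)\cdot z$ a.e., we have $W\le\sigma_\cA$ in $-K$. Thus $W\le\sigma_\cA+R\dist(\cdot,-K)$ in $\R^d$ for some $R>0$. Suppose that $\cB$ does not meet $\conv\cA-N$. For small $\delta>0$, it does not meet the compact convex set
\[\cC=\conv\cA-(N\cap\bar B_R)+\bar B_\delta\]
either. Moreover $\cA\subset\operatorname{int}\cC$, and
\[\sigma_\cC(z)=\sigma_\cA(z)+R\dist(z,-K)+\delta|z|\ge W(z)+\delta|z|.\]
Fix $z_0\in K$ and $\mu>0$. By the last inequality, the function
\[(z,\zeta)\mapsto W(z)-\sigma_\cC(z-\zeta)-\tfrac\mu2|\zeta-z_0|^2\]
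has a maximum point $(z,\zeta)$. Let $p=\mu(\zeta-z_0)$. Translating both variables gives $p\in D^+W(z)$. Varying $\zeta$ alone gives $p\in\partial\sigma_\cC(z-\zeta)$, so $p\in\cC$, and $p\in\partial\cC$ unless $z=\zeta$. As $p\notin\cB$, we have $p\in\cA\subset\operatorname{int}\cC$. Hence $z=\zeta=z_0+p/\mu$. For large $\mu$ this point lies in $K$, so $p\in\cB$, a contradiction.

The second claim follows from the first, applied to $W(-\,\cdot)$ and the pair $(-\cB,-\cA)$.

\medskip
(ii) We first remove the directions of $E=N^\perp$. Let $e\in E$. Since $K+E=K$, property \eqref{eq:stab} shows that $W_e$ also satisfies \eqref{eq:phase}. Homogeneity of $W$ gives $W_e(z+se)=W_e(z)+sW(e)$ for $s\in\R$, and such an identity survives further blow-ups. After blowing up successively at the vectors of a basis of $E$, we may assume that, for some $\pi\in E$,
\[W(z+e)=W(z)+\pi\cdot e\quad\text{for all }z\in\R^d,\ e\in E.\]
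Suppose that $\cB$ does not meet $\cA-N$.

If $N$ is the half-line generated by $n$, then $W$ is linear on each of the half-spaces $K$ and $-K$. Its gradients there are $b\in\cB$ and $a\in\cA$, with $b=a-\lambda n$ for some $\lambda\in\R$. Necessarily $\lambda<0$, so $W(z)=\min(a\cdot z,b\cdot z)$. Then $[a,b]\subset D^+W(0)\subset\cA\cup\cB$, which is impossible because a segment is connected.

Otherwise $N$ is generated by two independent vectors $n_1,n_2$. Let $z_1,z_2\in E^\perp$ satisfy $z_i\cdot n_j=-\delta_{ij}$, and set
\[z(s)=(s-1)z_1+sz_2,\qquad f(s)=W(z(s)).\]
Then $z(s)\in-K$ for $s<0$ and $z(s)\in K$ for $s>1$. Define
\[p(s,m)=\pi-\big(sm-f(s)\big)n_1-\big((1-s)m+f(s)\big)n_2,\]
so that $p(s,m)\cdot z(s')=f(s)+m(s'-s)$. Since $(\lambda,s',e)\mapsto\lambda z(s')+e$ is a system of coordinates near $z(s)$,
\begin{equation}\label{eq:lift}
m\in D^+f(s)\quad\Longrightarrow\quad p(s,m)\in D^+W(z(s)).
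\end{equation}
For $s\in[0,1]$ and $m\ge m'$, we have $p(s,m)\in p(s,m')-N$. So the compact set $\{m:p(s,m)\in\cB\}$ lies strictly to the left of $\{m:p(s,m)\in\cA\}$; either set may be empty. By compactness, a number that strictly separates them in this order also does so for nearby values of $s$. A partition of unity therefore gives $\eps>0$ and a continuous function $\beta$ on $[-\eps,1+\eps]$ such that
\[p(s,m)\in\cB\ \Rightarrow\ m<\beta(s),\qquad p(s,m)\in\cA\ \Rightarrow\ m>\beta(s).\]
By \eqref{eq:phase} and \eqref{eq:lift}, the Lipschitz function $f(s)-\int_0^s\beta$ is increasing on $[-\eps,0]$ and decreasing on $[1,1+\eps]$. It attains its maximum at some $s\in[0,1]$, where $\beta(s)\in D^+f(s)$. Then $p(s,\beta(s))\in\cA\cup\cB$, which contradicts the choice of $\beta$.
\end{proof}

\begin{pro}[Viscosity inequalities at a Lipschitz boundary point]\label{pro:bd}
Let $u$ and $v$ be real functions on a neighbourhood of $0$ in $\Ob$, with $u$ Lipschitz continuous, $v$ lower semi-continuous, $u\le v$ and $u(0)=v(0)=0$. Let $H_\pm,F_\pm\subset\R^d$ be closed sets, with $H_-$ bounded and $F_--N\subset F_-$, such that
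\begin{equation}\label{eq:incl}
\begin{aligned}
\bar D^+_\Omega u(0)&\subset H_-,&\qquad \bar D^+_{\Ob}u(0)&\subset H_-\cup F_-,\\
\bar D^-_\Omega v(0)&\subset H_+,&\qquad \bar D^-_{\Ob}v(0)&\subset H_+\cup F_+.
\end{aligned}
\end{equation}
Assume that {\rm(a)} $\dim N\le2$, or {\rm(b)} $H_-$ is convex, or {\rm(c)} $F_-$ or its complement is convex. Then
\[H_-\cap H_+\neq\emptyset\qquad\text{or}\qquad H_-\cap F_-\cap F_+\ne\emptyset.\]
\end{pro}

\begin{proof}
Suppose that both intersections are empty. Adding $|x|^2$ to $v$ does not affect \eqref{eq:incl}, so we may assume $u\le v-|x|^2$. Let $L$ be the Lipschitz constant of $u$, and let $\Sigma=\Ob\cap\bar B_r$ with $r$ small.

\medskip\noindent\textbf{Cases (a) and (c).} Set
\[w(z)=\max\{u(x)-v(y):\ x,y\in\Sigma,\ x-y=z\},\qquad\max\emptyset=-\infty.\]
This function is upper semi-continuous. From
\begin{equation}\label{eq:onesided}
u(x)-v(y)\le L|x-y|-|y|^2
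\end{equation}
we get $w(0)=0$ and $w\le L|\cdot|$, so the blow-up $w_0$ is defined.

Let $p\in D^+w_0(z)$, and take $\lambda_k,z_k,p_k$ as in \eqref{eq:stab}. Let $(x_k,y_k)$ be optimal for $w(\lambda_kz_k)$. By \eqref{eq:onesided} we have $x_k,y_k\to0$, and hence $v(y_k)\to0$. Varying $x_k$ and $y_k$ separately gives $p_k\in D^+u(x_k)\cap D^-v(y_k)$ for large $k$. Therefore $p\in(H_-\cup F_-)\cap(H_+\cup F_+)$. If $z\in K$, then $x_k\in\Omega$ by \eqref{eq:cone}, so $p\in H_-$. Likewise $p\in H_+$ if $z\in-K$. Let $\cB=H_-\cap F_+$, a compact set disjoint from $F_-$. Since $H_-\cap H_+=\emptyset$, we have shown
\begin{equation}\label{eq:w0}
D^+w_0\subset F_-\cup\cB\ \text{ in }\R^d,\qquad D^+w_0\subset\cB\ \text{ in }K,\qquad D^+w_0\subset F_-\ \text{ in }-K.
\end{equation}

Next we claim that
\begin{equation}\label{eq:lipK}
w_0(\zeta)\le w_0(z)+L|\zeta-z|\quad\text{for all }z\in K,\ \zeta\in\R^d.
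\end{equation}
We may assume $w_0(\zeta)$ finite. Take $\lambda_k\to0^+$ and $\zeta_k\to\zeta$ with $w(\lambda_k\zeta_k)/\lambda_k\to w_0(\zeta)$. The optimal pairs $(x_k,y_k)$ tend to $0$ as before. By \eqref{eq:cone}, the pair $(y_k+\lambda_kz,y_k)$ is admissible for $w(\lambda_kz)$. Thus $w(\lambda_kz)\ge w(\lambda_k\zeta_k)-L\lambda_k|\zeta_k-z|$, and \eqref{eq:lipK} follows.

Choose $L'>L$ such that $|p|<L'$ on $\cB$, and set
\[W(z)=\max_\zeta\{w_0(\zeta)-L'|z-\zeta|\},\qquad\cA=F_-\cap\bar B_{L'}.\]
The function $W$ is finite, homogeneous and $L'$-Lipschitz, and $W=w_0$ in $K$ by \eqref{eq:lipK}. If $p\in D^+W(z)$ and $\zeta$ is optimal, then $p\in D^+w_0(\zeta)$. If moreover $\zeta\ne z$, then $|p|=L'$, so $p\notin\cB$. Hence \eqref{eq:w0} implies \eqref{eq:phase}.

Now $\cA-N\subset F_-$ and $\cB\cap F_-=\emptyset$. In case (a) this contradicts Lemma~\ref{lem:phase}(ii). In case (c) we also have $\conv\cA-N\subset F_-$ or $\conv\cB\cap F_-=\emptyset$, which contradicts Lemma~\ref{lem:phase}(i).

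\medskip\noindent\textbf{Case (b).} The set $H_-$ is nonempty by Rademacher's theorem. Subtracting a linear function from $u$ and $v$, we may assume $0\in H_-$. Choose $\delta>0$ such that $\cC=H_-+\bar B_{2\delta}$ meets neither $H_+$ nor $F_-\cap F_+$. By \eqref{eq:incl}, there is an open neighbourhood $V$ of $0$ such that $\Omega'=\Omega\cap V$ is connected and $Du\in H_-+\bar B_\delta$ a.e.\ in $\Omega'$.

For $x,y\in\Omega'$, let $\rho(y,x)$ be the infimum of $\int\sigma_\cC(\dot\gamma)$ over the polygonal paths $\gamma$ from $y$ to $x$ in $\Omega'$. The function $\rho$ is nonnegative and continuous, and
\begin{equation}\label{eq:rho}
u(x)-u(y)\le\rho(y,x)-\delta|x-y|.
\end{equation}
Fix $\kappa>0$ with $e_d+\bar B_{2\kappa}\subset K$. Reduce $r$ so that $\bar B_{2r}\subset V$ and \eqref{eq:cone} holds for this ball. For small $\eps>0$, $x,y\in\Sigma$ and $|\alpha|,|\beta|\le\kappa\eps$, the points
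\[\hat x=x+2\eps e_d-\alpha,\qquad\hat y=y+\eps e_d+\beta\]
belong to $\Omega'$. Let $(x,y,\alpha,\beta)$ maximize
\[u(x)-v(y)-\rho(\hat y,\hat x)-\frac{|\alpha|^2+|\beta|^2}{2\eps^2}.\]
Testing with $(0,0,0,0)$ shows that the maximum is at least $-C\eps$. With \eqref{eq:rho}, this gives
\[|y|^2+\delta|\hat x-\hat y|+\frac{|\alpha|^2+|\beta|^2}{2\eps^2}\le C'\eps,\qquad u(y)\le v(y)+\rho(\hat y,\hat x)\le u(x)+C\eps.\]
So $x$, $y$, $v(y)$ and $\rho(\hat y,\hat x)$ tend to $0$ with $\eps$, and the constraints on $\alpha,\beta$ are inactive for small $\eps$.

Put $p_\eps=\alpha/\eps^2$ and $q_\eps=\beta/\eps^2$. Variations that keep $\hat x$ and $\hat y$ fixed give $p_\eps\in D^+u(x)$ and $q_\eps\in D^-v(y)$. Variations of $\alpha$ and $\beta$ give, for small $h,k$,
\begin{equation}\label{eq:var}
\rho(\hat y+k,\hat x+h)-\rho(\hat y,\hat x)\ge p_\eps\cdot h-q_\eps\cdot k-\frac{|h|^2+|k|^2}{2\eps^2}.
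\end{equation}
The left side is at most $\sigma_\cC(h)+\sigma_\cC(-k)$, so $p_\eps,q_\eps\in\cC$. Along a subsequence, $p_\eps\to p$ and $q_\eps\to q$. We prove three facts.

\emph{First, $q\in F_+$.} Indeed $q\in\cC$, so $q\notin H_+$, and \eqref{eq:incl} applies. It also shows that $y\in\partial\Omega$ for small $\eps$.

\emph{Second, $p\in F_-$.} We have $\hat x\ne\hat y$, since otherwise $y=x+\eps e_d-\alpha-\beta\in\Omega$. Every path from $\hat y$ to $\hat x$ crosses each small sphere around $\hat x$. So there are arbitrarily small $h\neq0$ with $\rho(\hat y,\hat x)\ge\rho(\hat y,\hat x-h)+\sigma_\cC(h)$. For these, \eqref{eq:var} gives $\sigma_\cC(h)\le p_\eps\cdot h+|h|^2/(2\eps^2)$. Hence $p_\eps\in\partial\cC$. Thus $p\notin H_-$, and \eqref{eq:incl} applies.

\emph{Third, $p-q\in N$.} Fix $z\in K$. Since $\sigma_\cC\ge2\delta|\cdot|$ and $\rho(\hat y,\hat x)\to0$, almost optimal paths from $\hat y$ to $\hat x$ lie in a ball around $0$ whose radius tends to $0$ with $\eps$. By \eqref{eq:cone}, their translates by $\lambda z$ stay in $\Omega'$ when $\eps$ and $\lambda>0$ are small. So the left side of \eqref{eq:var} is nonpositive for $h=k=\lambda z$. It follows that $(p-q)\cdot z\le0$ for every $z\in K$.

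We conclude that $q\in p-N\subset F_-$. Then $q\in\cC\cap F_-\cap F_+$, a contradiction.
\end{proof}

\section{Barriers and Lipschitz regularity}\label{s:bar}

We assume \eqref{as:H} and \eqref{as:F} in this section. By continuity, the second and third lines of \eqref{as:F} also hold for limits of normals. Each element of $N(x)$ is a nonnegative combination of at most $d$ such limits. Therefore, for every $x\in\partial\Omega$, $p\in\R^d$ and $n\in N(x)\setminus\{0\}$,
\begin{equation}\label{eq:mono}
F(t,x,p+n)\ge F(t,x,p),\qquad\lim_{\lambda\to+\infty}\min_{t\in[0,T]}F(t,x,p+\lambda n)=+\infty.
\end{equation}

\begin{lem}[Barriers]\label{lem:bar}
Classical sub- and supersolutions are viscosity sub- and supersolutions. If $u_0$ is $L_0$-Lipschitz in $\R^d$ and $|H|,|F|\le C_0$ for $|p|\le L_0$, then $u_0-C_0t$ is a subsolution and $u_0+C_0t$ is a supersolution.
\end{lem}

\begin{proof}
Let $\varphi$ be the restriction to $\Ob$ of a $C^1$ function. At $x\in\partial\Omega$, \eqref{eq:cone} gives $D^\pm\varphi(x)\subset D\varphi(x)\mp N(x)$. The first claim follows from \eqref{eq:mono}. The second follows by mollifying $u_0$ and passing to the limit.
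\end{proof}

The next lemma extends to Lipschitz domains the weak continuity property of \cite[Lemma~3.8]{FIM1}.

\begin{lem}[Lipschitz continuity up to the boundary]\label{lem:lip}
Let $\Lambda\in\R$, and let $u$ be bounded and upper semi-continuous on a neighbourhood of $\bar x$ in $\Ob$. Assume that for each $p\in D^+u(x)$ there is $t\in[0,T]$ such that
\[H(t,x,p)\le\Lambda,\qquad\text{or}\qquad x\in\partial\Omega\ \text{ and }\ F(t,x,p)\le\Lambda.\]
Then $u$ is Lipschitz continuous on a neighbourhood of $\bar x$ in $\Ob$.
\end{lem}

\begin{proof}
We work near $\bar x$. By coercivity, $D^+u$ is bounded in $\Omega$, so $u$ is Lipschitz continuous on balls contained in $\Omega$, with a uniform constant. Nearby points $x,y\in\Omega$ are joined in $\Omega$ by a path of length at most $C|x-y|$. Hence $u|_\Omega$ has a Lipschitz extension $\tilde u$ to $\Ob$, and $\tilde u\le u$ by semi-continuity.

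Suppose $u(x_0)>\tilde u(x_0)$ for some $x_0$. For small $\delta$, a maximum point $x_1$ of $u-|\cdot-x_0|^2/\delta$ is close to $x_0$ and satisfies $u(x_1)\ge u(x_0)>\tilde u(x_1)$. In particular $x_1\in\partial\Omega$. Let $\psi=|\cdot-x_0|^2/\delta+|\cdot-x_1|^2$. For every $\lambda>0$, the function
\[u(x)-\psi(x)+\lambda(x_d-g(x'))\]
has a strict local maximum on $\Ob$ at $x_1$. Indeed, the last term vanishes on $\partial\Omega$, and near $x_1$ the values of $u$ in $\Omega$ are smaller than $u(x_1)$ by a fixed amount.

Replace $g$ by mollifications $g_k$. We obtain local maximum points $y_k\to x_1$, with
\[D\psi(y_k)+\lambda(Dg_k(y_k'),-1)\in D^+u(y_k).\]
A subsequence of $(Dg_k(y_k'),-1)$ converges to some $n_\lambda\in N(x_1)$ with $|n_\lambda|\ge1$. Thus
\[\min(H,F)(t,x_1,D\psi(x_1)+\lambda n_\lambda)\le\Lambda\quad\text{for some }t.\]
When $n_\lambda$ is written as a nonnegative combination of $d$ limiting unit normals, one coefficient is at least $1/d$. So the limit in \eqref{eq:mono} is uniform for these vectors. Together with the coercivity of $H$, this gives a contradiction for large $\lambda$.
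\end{proof}

\section{Proof of the comparison principle}\label{s:proof}

We double the time variable only (\textbf{Step 1}). We then freeze the two times separately, which produces two functions of $x$ touching at a point (\textbf{Step 2}). These functions satisfy the hypotheses of Proposition~\ref{pro:bd} (\textbf{Step 3}), whose conclusion is incompatible with the time moduli of $H$ and $F$ (\textbf{Step 4}).

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Suppose that $u>v$ at some point.

\medskip\noindent\textbf{Step 1: doubling the time variable.}
For small $\eta>0$, replace $u$ by $u-\frac\eta{T-t}$ and $v$ by $v+\frac\eta{T-t}$. If $\Omega$ is unbounded, also subtract $\eta(\sqrt{1+|x|^2}+Ct)$ from $u$, where $C$ is a Lipschitz constant of $H$ and $F$ in $p$. Then $u$ is still a subsolution, $v$ is a supersolution with right-hand side $\bar\eta=\eta/T^2$, and $\sup(u-v)>0$.

For $\nu>0$, the function $u(t,x)-v(s,x)-\frac{(t-s)^2}{2\nu}$ has a maximum point $(\bar t,\bar s,\bar x)$ in a compact subset of $[0,T)^2\times\Ob$ independent of $\nu$. As in \cite[Lemma~3.1]{CIL}, $(\bar t-\bar s)^2/\nu\to0$ as $\nu\to0$, and limit points maximize $u-v$, so they have positive time. We fix $\nu$ so small that $\bar t,\bar s>0$ and
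\begin{equation}\label{eq:nu}
\omega\big(|\bar t-\bar s|(1+|b|)\big)<\bar\eta,\qquad\text{where }b=\frac{\bar t-\bar s}\nu.
\end{equation}

\noindent\textbf{Step 2: freezing the two times.}
Let $0<\tau_0<\min(\bar t,\bar s,T-\bar t,T-\bar s)$ and $\beta(\tau)=\frac{2\tau^2}{\nu(1-\tau^2/\tau_0^2)}$. For $x\in\Ob$ near $\bar x$, set
\begin{align*}
\overline u(x)&=\max_{|\tau|<\tau_0}\{u(\bar t+\tau,x)-u(\bar t,\bar x)-b\tau-\beta(\tau)\},\\
\underline v(x)&=\min_{|\theta|<\tau_0}\{v(\bar s+\theta,x)-v(\bar s,\bar x)-b\theta+\beta(\theta)\}.
\end{align*}
By local boundedness, the optimal $\tau$ and $\theta$ stay in a compact subset of $(-\tau_0,\tau_0)$. So $\overline u$ and $\underline v$ are bounded, and respectively upper and lower semi-continuous. The maximality of $(\bar t,\bar s,\bar x)$ gives
\[u(\bar t+\tau,x)-v(\bar s+\theta,x)\le u(\bar t,\bar x)-v(\bar s,\bar x)+b(\tau-\theta)+\frac{\tau^2+\theta^2}\nu.\]
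Hence $\overline u(x)-\underline v(x)\le-(\tau^2+\theta^2)/\nu$ for optimal $\tau,\theta$. Also $\overline u(\bar x)\ge0\ge\underline v(\bar x)$. It follows that
\[\overline u\le\underline v,\qquad\overline u(\bar x)=\underline v(\bar x)=0,\]
and that $\tau=0$ and $\theta=0$ are the only optimizers at $\bar x$.

\medskip\noindent\textbf{Step 3: the stationary inequalities.}
If $p\in D^+\overline u(x)$ and $\tau$ is optimal, then $(b+\beta'(\tau),p)\in D^+u(\bar t+\tau,x)$. As $\beta'(\tau)$ is bounded, Lemma~\ref{lem:lip} shows that $\overline u$ is Lipschitz continuous near $\bar x$. Similarly, $p\in D^-\underline v(x)$ gives $(b-\beta'(\theta),p)\in D^-v(\bar s+\theta,x)$.

If $(x_k,\overline u(x_k))\to(\bar x,0)$, then by semi-continuity every limit point of the optimizers $\tau_k$ is optimal at $\bar x$, so $\tau_k\to0$. The same holds for $\underline v$. Therefore $\overline u$ and $\underline v$ satisfy \eqref{eq:incl} at $\bar x$, with
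\[H_-=\{p:\ b+H(\bar t,\bar x,p)\le0\},\qquad H_+=\{p:\ b+H(\bar s,\bar x,p)\ge\bar\eta\},\]
and with $F_\pm$ defined from $F$ in the same way when $\bar x\in\partial\Omega$.

\medskip\noindent\textbf{Step 4: the contradiction.}
If $p\in H_-\cap H_+$, then $H(\bar t,\bar x,p)\le|b|$, and \eqref{as:H} gives
\[\bar\eta\le H(\bar s,\bar x,p)-H(\bar t,\bar x,p)\le\omega\big(|\bar t-\bar s|(1+|b|)\big).\]
This contradicts \eqref{eq:nu}, so $H_-\cap H_+=\emptyset$. In the same way, \eqref{as:F} gives $H_-\cap F_-\cap F_+=\emptyset$.

If $\bar x\in\Omega$, maximize $\overline u(x)-\underline v(y)-\frac{|x-y|^2}{2\delta}-|y-\bar x|^2$. The vectors $(x-y)/\delta$ are bounded because $\overline u$ is Lipschitz continuous, and their limit points as $\delta\to0$ lie in $H_-\cap H_+$. This is impossible.

If $\bar x\in\partial\Omega$, then $H_-$ is bounded and $F_--N(\bar x)\subset F_-$ by \eqref{eq:mono}. Each of the assumptions (a), (b), (c) at $(\bar t,\bar x)$ implies the corresponding assumption of Proposition~\ref{pro:bd}, which gives the contradiction.
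\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wp}]
Uniqueness follows from Theorem~\ref{th:comp}. If $u_0$ is Lipschitz continuous, Lemma~\ref{lem:bar} and Perron's method \cite{I87,CIL} give a function $u$ with $|u-u_0|\le C_0t$ whose upper envelope is a subsolution and whose lower envelope is a supersolution. By Theorem~\ref{th:comp} these envelopes coincide. A general $u_0$ is a uniform limit of Lipschitz functions, and the corresponding solutions converge uniformly by Theorem~\ref{th:comp}.
\end{proof}

\section{Proof of non-uniqueness}\label{s:non}

The first example comes from the failure of Lemma~\ref{lem:phase}(ii) in dimension three. Let $K$ be the pyramid \eqref{eq:pyr} and
\[a_\pm=(\pm1,0,-1),\qquad b_\pm=(0,\pm1,1).\]
The support function of the tetrahedron with these vertices satisfies \eqref{eq:phase} with $\cA=\{a_\pm\}$ and $\cB=\{b_\pm\}$, and yet $\cB$ does not meet $\cA-N$. The gradients of $u_0$ in $\Omega$ are these four points and $0$.

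We locate the superdifferentials of $u_0$ (\textbf{Step 1}) and choose $H$ and $F$ so that comparison fails (\textbf{Step 2}). We then show that the subsolution survives one way of blunting the vertex, and the supersolution another (\textbf{Step 3}). This produces two different limits (\textbf{Step 4}).

\begin{proof}[Proof of Theorem~\ref{th:non}]
We take $d=3$. For $d>3$, the same proof applies after taking the product of every domain with $\R^{d-3}$ and of every set of gradients with $\{0\}$.

The section $\{x_3=1\}$ of $\Ob$ is the square with vertices $\pm(\frac35,\frac95)$ and $\pm(\frac95,-\frac35)$. The dual cone is
\[\Omega^*=\{p:\ p\cdot x\ge0\text{ on }\Omega\}=\{p_3\ge\|p'\|\},\qquad\|p'\|=\tfrac35\max(|p_1+3p_2|,|3p_1-p_2|).\]
The rotation $\cR x=(-x_2,x_1,x_3)$ preserves $\Omega$, and $u_0\circ\cR=-u_0$. The map $J=-\cR$ exchanges $\{a_\pm\}$ and $\{b_\pm\}$. We set $\eps=1/20$.

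\medskip\noindent\textbf{Step 1: the superdifferentials of $u_0$.}
Let $G=\Ob\cap\{|x_1|\le x_3\}$. Let $Y$ be the compact set of all $p$ with $\max(\frac27,|p_1|+|p_2|)\le p_3\le2$ such that
\begin{equation}\label{eq:Y}
p\cdot y=u_0(y)\text{ for some }y\in G\cap\{y_3=1\},\qquad\text{or}\qquad p\cdot y\ge u_0(y)\text{ for all }y\in\Ob.
\end{equation}
Set
\[S=[0,b_+]\cup[0,b_-],\qquad Z=\{a_\pm\}\cup S\cup Y,\qquad A=(\{a_\pm\}+\Omega^*)\cup\{p_3\ge2\}.\]
We claim that $\varphi=u_0$ and $\Omega'=\Omega$ satisfy
\begin{equation}\label{eq:good}
D^+\varphi\subset Z\ \text{ in }\Omega',\qquad D^+\varphi\subset Z\cup A\ \text{ on }\partial\Omega'.
\end{equation}

Write $\alpha=|x_1|-x_3$ and $\beta=|x_2|-x_3$, so that $u_0=\alpha_+-\beta_+$. On $\Ob$,
\begin{equation}\label{eq:ab}
2\alpha+\beta\le0\ \text{ if }x_1x_2\ge0,\qquad\alpha+2\beta\le0\ \text{ if }x_1x_2\le0.
\end{equation}
Hence $u_0(x)=a_\pm\cdot x$ on the convex cone $G_\pm=\Ob\cap\{\pm x_1\ge x_3\}$. On $G$, the function $u_0(x)=\min(0,b_+\cdot x,b_-\cdot x)$ is concave.

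Let $x\in\Ob$ and $p\in D^+u_0(x)$. If $\alpha>0$, then $p\in\{a_\pm\}+\Omega^*$, and $p\in\{a_\pm\}$ when $x\in\Omega$. If $\alpha\le0$ and $x\in\Omega$, then $u_0\ge-\beta_+$ with equality at $x$, and $x_3>0$; so $p\in S$.

It remains to treat $x\in G\cap\partial\Omega$. Homogeneity gives $p\cdot x=u_0(x)$. So \eqref{eq:Y} holds, in its first form if $x\ne0$ and in its second form if $x=0$. Concavity gives $p\cdot y\ge u_0(y)$ on $G$, and the points $y=(\pm1,\pm1,1)$ give $p_3\ge|p_1|+|p_2|$.
\begin{itemize}
\item If $\alpha<0$, then $\beta>0$ because $x\in\partial\Omega$. Moving from $x$ in the direction $e_3$ gives $p_3\ge1$.
\item If $\alpha=0$, then $x$ lies in one of the cones $G_\pm$, and $p\cdot y\ge u_0(y)$ on that cone. The point $y=(\pm\frac95,\mp\frac35,1)$ gives $\frac45\le\frac95(|p_1|+|p_2|)+p_3\le\frac{14}5p_3$.
\end{itemize}
In both cases $p_3\ge\frac27$, so $p\in Y\cup A$. This proves \eqref{eq:good}.

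\medskip\noindent\textbf{Step 2: choice of $H$ and $F$.}
We first show that the compact sets $Z-\eps e_3$ and $J(Z-\eps e_3)$ are disjoint. Otherwise there are $p,q\in Z$ with
\[p=Jq+2\eps e_3,\qquad\text{or equivalently}\qquad\cR^2q=Jp+2\eps e_3.\]
The points $b_\pm+2\eps e_3$ are not in $Z$. Indeed, their third coordinate exceeds $1$, so they could only belong to $Y$. But as linear functions they are strictly above $u_0$ on $G\cap\{y_3=1\}$, and at $(\pm\frac95,\mp\frac35,1)$ they take the value $\frac12$, whereas $u_0=\frac45$. So \eqref{eq:Y} fails. Since $\cR^2Z=Z$, neither $p$ nor $q$ is one of $a_\pm$. Then $p_3,q_3\ge0$ and $p_3+q_3=2\eps<\frac27$, so $p,q\in S$. Now $p'$ lies on the second axis and $(Jq)'$ on the first one. This forces $p=q=0$, which contradicts $p_3+q_3=2\eps$.

We can therefore choose $H\in C^\infty(\R^3)$, equal to $|p|$ for large $|p|$, with
\begin{equation}\label{eq:defH}
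H=-\eps\ \text{ on }Z-\eps e_3,\qquad H=\eps\ \text{ on }J(Z-\eps e_3).
\end{equation}
To define $F$, note that $\|(\pm1,\pm1)\|=\frac{12}5$ for all choices of signs. So the function
\[f_0(p')=\tfrac{19}{20}\Big(\min\big\{\|p'-(1,0)\|,\ \|p'+(1,0)\|,\ \tfrac{12}5\big\}-\tfrac65\Big)\]
equals $-1.14$ at $(\pm1,0)$ and $1.14$ at $(0,\pm1)$, and $|f_0|\le1.14$. Let $f$ be a mollification of $f_0$ with $f(\pm1,0)\le-1.1$ and $f(0,\pm1)\ge1.1$, and set $F(p)=-p_3+f(p')$. Then
\begin{equation}\label{eq:obl}
F(p+m)\le F(p)-m_3/20\quad\text{for all }m\in\Omega^*,
\end{equation}
and consequently
\begin{equation}\label{eq:defF}
F\le-\eps\ \text{ on }A-\eps e_3,\qquad F\ge\eps\ \text{ on }J(A-\eps e_3).
\end{equation}

Call a convex domain $\Omega'=\{x_3>g(x')\}$ \emph{admissible} if $\overline{\Omega'}+\Ob\subset\overline{\Omega'}$. Its outward normals lie in $-\Omega^*$. By \eqref{eq:obl}, $F$ is uniformly oblique there, and \eqref{as:H} and \eqref{as:F} hold. If $\varphi$ satisfies \eqref{eq:good}, then by \eqref{eq:defH} and \eqref{eq:defF},
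\begin{equation}\label{eq:subsuper}
\begin{aligned}
\varphi+\eps(t-x_3)&\quad\text{is a subsolution in }\Omega',\\
-\varphi\circ\cR^{-1}-\eps(t-x_3)&\quad\text{is a supersolution in }\cR\Omega'.
\end{aligned}
\end{equation}
In particular $u_0+\eps(t-x_3)$ is a subsolution and $u_0-\eps(t-x_3)$ is a supersolution in $\Omega$. They are ordered at $t=0$, and their order at the vertex is reversed for $t>0$.

\medskip\noindent\textbf{Step 3: blunting the vertex.}
Let $\chi$ be smooth and convex, constant on $(-\infty,0.7]$, with $\chi(s)=s$ for $s\ge0.9$. Set
\[h(x')=\tfrac13\max(|2x_1+x_2|+2,\ |2x_2-x_1|+1),\qquad\Omega^+=\{x_3>\chi(h(x'))\},\qquad\Omega^-=\cR\Omega^+.\]
Since $0\le\chi'\le1$ and $\chi(s)\ge s$, these domains are admissible and contained in $\Omega$. Where $h>\frac23$, at most two of the four affine functions defining $h$ are active. Where $h<0.7$, the boundary is flat. So $\dim N\le2$ everywhere on $\partial\Omega^\pm$.

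We claim that $\varphi=(\alpha+1)_+-\beta_+$ satisfies \eqref{eq:good} in $\Omega^+$. The inequality $x_3\ge h(x')$ gives \eqref{eq:ab} with $\alpha+1$ in place of $\alpha$. So near a point where $\alpha+1>0$, we have $\varphi(x)=1+\max(a_+\cdot x,a_-\cdot x)$, and we conclude as in Step~1. At interior points with $\alpha+1\le0$, we again have $D^+\varphi\subset S$.

Let now $x\in\partial\Omega^+$ with $|x_1|\le x_3-1$. Let $s$ be the point of $[-1,1]$ closest to $x_2$, and set $c=(0,s,1)$ and $y=x-c$. Then $y\in\Ob$. This is clear if $y_2=0$. If $y_2>0$, the inequalities $3y_3\ge2y_1+y_2$ and $3y_3\ge2y_2-y_1$ follow from $x_3\ge h(x')$, and the two others follow from $|y_1|\le y_3$. The case $y_2<0$ is symmetric. Next, $c\in\overline{\Omega^+}$, so $c+\Ob\subset\overline{\Omega^+}$. Finally, for $z\in\Ob$,
\[\varphi(c+z)=(|z_1|-z_3)_+-(|z_2+s|-1-z_3)_+\ge u_0(z),\]
with equality at $z=y$. Hence $D^+\varphi(x)\subset D^+u_0(y)\subset Z\cup A$, which proves the claim.

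\medskip\noindent\textbf{Step 4: passing to the limit.}
For an admissible $\Omega'$ with $\dim N\le2$ everywhere, let $U[\Omega']$ be the solution with datum $u_0$ given by Corollary~\ref{cor:wp}. Lemma~\ref{lem:bar} and comparison give $|U[\Omega']-u_0|\le C_0t$. Comparison with time translates then gives $|\partial_tU[\Omega']|\le C_0$. By the coercivity of $H$ and the convexity of $\Omega'$, these solutions are Lipschitz continuous, uniformly in $\Omega'$. We extend them to $[0,T)\times\R^3$ with the same Lipschitz constant.

Suppose that the graphs bounding such domains converge uniformly to the graph bounding $\Omega_\infty$. Then every locally uniform limit of the solutions solves \eqref{eq:hj}-\eqref{eq:bc} in $\Omega_\infty$. This is the usual stability argument, since each compact subset of $\Omega_\infty$ is eventually contained in the approximating domains.

For $\delta>0$, the function $\delta\varphi(\cdot/\delta)-\delta$ satisfies \eqref{eq:good} in $\delta\Omega^+$ and lies between $u_0-\delta$ and $u_0$. By \eqref{eq:subsuper} and Theorem~\ref{th:comp}(a),
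\[U[\delta\Omega^+]\ge u_0-\delta+\eps(t-x_3),\qquad U[\delta\Omega^-]\le u_0+\delta-\eps(t-x_3)\]
in the respective domains. Along some sequence $\delta_k\to0$, these functions converge to Lipschitz solutions $U^\pm$ in $\Omega$ with datum $u_0$, and $\pm U^\pm(t,0)\ge\eps t$. This proves (i).

Mollify the graph bounding $\delta_k\Omega^\pm$ with an even kernel. This gives smooth admissible domains contained in $\Omega$. As the mollification parameter tends to $0$, their solutions converge to $U[\delta_k\Omega^\pm]$, by stability and by uniqueness in $\delta_k\Omega^\pm$. A diagonal choice proves (ii).
\end{proof}

The second example uses two disjoint regular polygons with almost the same support function. They allow the gradient of the subsolution to jump over the set of gradients of the supersolution. The mechanism resembles the failure of the local-to-global property of $c$-convex functions in optimal transport \cite{Lo}.

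\begin{proof}[Proof of Theorem~\ref{th:small}]
Write $x=(\xi,y,z)\in\R^2\times\R\times\R$, $x'=(\xi,y)$ and $p=(q,\eta,c)$.

\medskip\noindent\textbf{Step 1: the two functions.}
For a large integer $M$, let $R=M^{3/2}$ and $q_j=R(\cos\frac{j\pi}M,\sin\frac{j\pi}M)$ for $1\le j\le2M$. These points are at least $2\sqrt M$ apart. The functions $m_0(\xi)=\max_{j\text{ even}}q_j\cdot\xi$ and $m_1(\xi)=\max_{j\text{ odd}}q_j\cdot\xi$ lie between $(R-\frac12)|\xi|$ and $R|\xi|$. Using bumps of radius $\sqrt M$, choose a smooth function $\gamma:\R^2\to[-5,0]$ with $|D^i\gamma|\le C_iM^{-i/2}$, equal to $0$ within distance $10$ of the even $q_j$ and to $-5$ within distance $10$ of the odd ones. Set
\[\varphi_0=m_0(\xi)-5|y|,\qquad\varphi_1=m_1(\xi)+4|\xi|-|y|-5|x'|,\qquad\psi=(R+10)|\xi|-\tfrac{11}2|y|.\]
For $x'\neq0$, we have $\varphi_1<\varphi_0$ if $y=0$, and $\varphi_1>\varphi_0$ if $|y|=|\xi|$ because $8-5\sqrt2>\frac12$. Define
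\[\varphi=\max(\varphi_0,\varphi_1)\ \text{ for }|y|\le|\xi|,\qquad\varphi=\varphi_1\ \text{ for }|y|\ge|\xi|.\]
This function is Lipschitz continuous. It is at most $(R+4)|\xi|$ in the first region and at most $(R+4)|\xi|-6|y|$ in the second, so $\varphi\le\psi$. Hence
\[u=\varphi(x')-6(z-|x'|),\qquad v=\psi(x')+(z-|x'|)\]
satisfy $u\le v$ in $\Ob$ and $u(0)=v(0)=0$.

\medskip\noindent\textbf{Step 2: their semi-differentials.}
In $\Omega$, we have $c=-6$ on $D^+u$ and $c=1$ on $D^-v$. At the vertex, testing with opposite boundary rays gives $c\ge R-\frac12$ on $D^+u(0)$ and $c\le-\frac{11}2$ on $D^-v(0)$. At $x\in\partial\Omega\setminus\{0\}$, with $e=x'/|x'|$,
\[p\in D^+u(x)\ \Rightarrow\ c\ge-6\text{ and }(q,\eta)+ce\in D^+\varphi(x'),\qquad p\in D^-v(x)\ \Rightarrow\ (q,\eta)+ce\in D^-\psi(x').\]
Let $Z_-$ (resp.\ $Z_+$) be the set of all $p\in D^+u(x)$ (resp.\ $p\in D^-v(x)$) with $x\in\partial\Omega$ and $|c-\gamma(q)|\le\frac18$. The vertex does not contribute, and both sets are bounded. On them, $|c|$ and $|c+5|$ are at most $5+\frac18$.

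Let $p\in Z_-$. Near $x'$, the function $\varphi$ is touched from below by $\varphi_0$, or it is touched from below by $\varphi_1$ and $y\ne0$.
\begin{itemize}
\item In the first case, $(q,\eta)+ce=(q_j,\tau)$ with $j$ even and $|\tau|\le5$. So $\gamma(q)=0$, $|c|\le\frac18$ and $|\eta|\le5+\frac18$.
\item In the second case, $(q,\eta)+(c+5)e=(\tilde q,\pm1)$ with $|\tilde q-q_j|\le4$ and $j$ odd. So $\gamma(q)=-5$, $|c+5|\le\frac18$ and $|\eta|\ge\frac78$.
\end{itemize}
In both cases,
\[|q|\le R+4+\tfrac18\qquad\text{and}\qquad\big||\eta|-c-\tfrac{11}2\big|\ge\tfrac14.\]
Let now $p\in Z_+$. If $\xi\ne0$, then $|q|\ge R+10-|c|\ge R+5-\frac18$. If $\xi=0$, then $|\eta|=c+\frac{11}2$. So $Z_-$ and $Z_+$ have disjoint closures.

\medskip\noindent\textbf{Step 3: choice of $H$ and $F$.}
Let $\zeta:\R^4\to[-1,1]$ be smooth and compactly supported, with $\zeta=\pm1$ on $Z_\pm$. Let $\Theta\ge0$ be smooth, equal to $2|p|$ for large $|p|$, and zero on the bounded set of superdifferentials of $u$ with $c\le\frac18$. For $0<\eps\le\frac1{16}$, set
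\[H(p)=c-\gamma(q)+\eps\zeta(p)+\Theta(p),\qquad F(p)=-c+\gamma(q)+\eps\zeta(p).\]
In $\Omega$, we have $H\le-\eps$ on $D^+u$ and $H\ge\eps$ on $D^-v$. On $\partial\Omega$,
\[\min(H,F)\le\eps\zeta-|c-\gamma(q)|\le-\eps\ \text{ on }D^+u,\qquad\max(H,F)\ge\eps\zeta+|c-\gamma(q)|\ge\eps\ \text{ on }D^-v.\]
So $u+\eps t$ is a subsolution and $v-\eps t$ is a supersolution, and comparison fails at the vertex.

Finally, multiply both functions by $\lambda>0$, and replace $H$ and $F$ by $\lambda H(\cdot/\lambda)$ and $\lambda F(\cdot/\lambda)$. Then $f=\lambda(\gamma+\eps\zeta)(\cdot/\lambda)$. Taking first $\lambda$ small, then $M$ large, then $\eps$ small, we make $\|f\|_{C^k}$ as small as we wish. In particular \eqref{as:F} holds.
\end{proof}

\end{document}
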